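\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\HH}{\mathcal{H}^{N-1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gain}{gain}

\begin{document}
\title{On the upper bound by periodic profiles for singular perturbation problems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Poliakovsky's $\Gamma$-$\limsup$ bound by multidimensional periodic profiles for the energies
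\[
\int_\Omega\frac1\e F\big(\e^n\nabla^nv,\dots,\e\nabla v,v,x\big)\,dx,
\]
with or without a differential constraint, at a bounded $BV$ limit. We mollify the limit, cut space into cubes of side $R\e$, and add in each cube the best corrector from a fixed finite list. Averaged over the position of the grid, the energy saved is computed by Fubini's theorem and dominated convergence. The construction never has to locate, cover or flatten the jump set.
\end{abstract}

\section{Introduction}

\begin{definition}
Let $I_\e$, $\e>0$, be nonnegative functionals on a metric space. A number $K$ is an \emph{upper bound} for them at $v$, in the sense of $\Gamma$-convergence, if $\limsup_{\e\to0}I_\e(v_\e)\le K$ for some family $v_\e\to v$.
\end{definition}

Put $V=\R^{k\times N}\times\R^{d\times N}\times\R^m$. Let $\B$ be the space of fields $v=(\nabla u,h,\psi)\in L^1_{loc}(\R^N,V)$ with $u\in W^{1,1}_{loc}$ and $\Div h=0$ in distributions. For a fixed $n\ge1$ write
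\[
\J_\e v=(\e^n\nabla^nv,\dots,\e\nabla v,v),\qquad \J=\J_1,\qquad \hat v=(0,\dots,0,v).
\]
These take values in a Euclidean space $X$, whose variable we call $\xi$. We study
\begin{equation}\label{energy}
I_\e(v)=\frac1\e\int_\Omega F(\J_\e v,x)\,dx,\qquad v\in\B,\quad F\ge0.
\end{equation}

This class contains the Modica--Mortola functional \cite{MM}, the Aviles--Giga functional, and second order models of solid-solid phase transitions. For the Aviles--Giga functional, the sharp upper bound at $BV$ limits was found by Conti and De Lellis \cite{CdL} and by Poliakovsky \cite{P07}. It comes from one-dimensional transition profiles, and was extended to general energies in \cite{P08}. Conti, Fonseca and Leoni \cite{CFL} had shown, however, that profiles oscillating along the interface can be strictly cheaper. This motivates the following energy.

\begin{definition}\label{defper}
Let $\nu,\nu_2,\dots,\nu_N$ be an orthonormal basis, and let $Q(\nu)$ be the unit cube centred at $0$ with these edge directions. Denote by $\mathcal D_{per}(v^+,v^-,\nu)$ the set of $\zeta\in\B\cap C^n$ that have the periods $\nu_2,\dots,\nu_N$ and equal $v^\pm$ on $\{\pm y\cdot\nu\ge1/2\}$. Set
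\begin{gather*}
E_{per}(v^+,v^-,\nu,x)=\inf\Big\{\frac1L\int_{Q(\nu)}F(\J_L\zeta(y),x)\,dy:\ L>0,\ \zeta\in\mathcal D_{per}\Big\},\\
K_{per}(v)=\int_{\Omega\cap J_v}E_{per}\big(v^+(x),v^-(x),\nu(x),x\big)\,d\HH(x).
\end{gather*}
\end{definition}

Our aim is a new proof of the main theorem of \cite{PI}.

\begin{theorem}[Poliakovsky]\label{main}
Let $\Omega\subset\R^N$ be open and let $F\in C^1(X\times\R^N)$ be nonnegative. If $\Omega$ is unbounded, let $D_\xi F$ be bounded on $\{|\xi|\le r\}\times\Omega$ for each $r$. Suppose that $v\in\B\cap BV(\R^N,V)\cap L^\infty$, that $|Dv|(\partial\Omega)=0$, and that $F(\hat v(x),x)=0$ a.e.\ in $\Omega$. Then there are $v_\e\in\B\cap C^\infty(\R^N,V)$ with $v_\e\to v$ in $L^p(\R^N)$ for all $1\le p<\infty$ and
\[
\lim_{\e\to0}I_\e(v_\e)=K_{per}(v).
\]
\end{theorem}

We also prove the two more detailed versions given in \cite{PI}. Theorem \ref{details} allows dependence on $u$ and on a $BV$ coefficient, and keeps a mass constraint. Theorem \ref{general} treats a general first order operator.

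\begin{remark}
The statement differs in two places from the printed one, \cite[Theorem 1.1]{PI}. There the undifferentiated argument of $F$ reads $v$, a misprint for $v_\e$. Also, the condition for unbounded $\Omega$ is not written there. It holds automatically in the version proved in that paper, \cite[Theorem 4.2]{PI}, where $x$ enters only through bounded functions. It cannot be dropped: see Remark \ref{example}.
\end{remark}

We know of no proof in this generality other than the one in \cite{PI}. That proof takes from earlier papers, notably \cite{P08}, the limit of the energy of the mollified field. It splits the jump set into $C^1$ graphs, regularizes them, and computes the energy of a periodic corrector bent along each graph. It then selects almost optimal correctors that depend smoothly on the point, and shows that the period lattice is irrelevant. The recent construction in \cite{DDFS}, for one-dimensional profiles and space-dependent wells, also follows the interface, which it flattens by a diffeomorphism.

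The proof below needs none of these constructions. It has three steps.
\begin{itemize}
\item The periodic cell energy is approached by using finitely many correctors supported in one large cube, the same for every normal direction (Proposition \ref{cell}).
\item The integral of a local quantity dominated by the energy of the mollified field can be computed from its blow-ups at jump points (Lemma \ref{blowup}).
\item We apply this to the quantity ``energy saved by the best corrector in the cube centred at $x$'', and choose a grid that saves at least the average (Theorem \ref{core}).
\end{itemize}
The only outside results used are the textbook facts on $BV$ functions listed in the Appendix.

Several ideas are borrowed. Starting from a mollification goes back to \cite{CdL,P07}. The closest precedent for our construction is \cite{CdL}, where the mollified field is estimated by Poincar\'e's inequality and then improved in balls of radius proportional to $\e$, chosen along the jump set. From \cite{PI} we take the additive correctors, their potentials obtained by integration along lines, the use of $DF=0$ at the wells to cut potentials off, and the correction of the mass. Averaging over translated grids is a classical device \cite{FF,Go,Ch}. So are blow-up \cite{FM} and cell problems with Dirichlet data \cite{BFM}. What we add is the cube-by-cube choice from a finite list, together with Lemma \ref{blowup}, which evaluates both the mollified energy and the saving.

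\section{Preliminary results}

In Sections 2 and 3, $U$ and $V$ are arbitrary Euclidean spaces. We fix a homogeneous first order operator with constant coefficients, $\A\sigma=A\cdot\nabla\sigma$, taking $U$-valued maps to $V$-valued maps. The data are an open set $\Omega$, a nonnegative $F\in C^1(X\times\R^q)$, and maps $v\in BV(\R^N,V)\cap L^\infty$ and $f\in BV_{loc}(\R^N,\R^q)\cap L^\infty_{loc}$. We assume
\begin{equation}\label{H}
\begin{gathered}
|Dv|(\partial\Omega)=0,\qquad F(\hat v,f)=0\ \text{ a.e.\ in }\Omega,\\
\sup\{|D_\xi F(\xi,f(x))|:\ |\xi|\le r,\ x\in\Omega\}<\infty\quad\text{for every }r,
\end{gathered}
\end{equation}
and we put $I_\e(w)=\e^{-1}\int_\Omega F(\J_\e w,f)\,dx$. The choice $f(x)=x$ gives \eqref{energy}. Since $F\ge0$, the gradient $DF$ vanishes wherever $F$ does.

Fix a radial $\eta\in C_c^\infty(\R^N)$ with $\eta\ge0$, $\int\eta=1$ and $\supp\eta\subset\overline B_{1/2}$. Let $\Sigma\subset\Omega\cap J_v$ be a Borel set of full $\HH$ measure on which \eqref{A1} and \eqref{A2} hold. For $x\in\Sigma$ we write $\nu=\nu(x)$. The blow-ups $v_x$ and $f_x$ equal $v^\pm(x)$ and $f^\pm(x)$ on $\{\pm y\cdot\nu>0\}$. By \eqref{H} and \eqref{A1}, $F(\hat v_x,f_x)=0$. The field $\theta_x=\eta*v_x$ depends only on $y\cdot\nu$ and equals $v_x$ for $|y\cdot\nu|\ge1/2$.

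\begin{definition}\label{defcell}
Let $x\in\Sigma$ and fix any basis $\nu_2,\dots,\nu_N$ of $\nu^\perp$. A map is \emph{$T$-periodic} if it has the periods $T\nu_2,\dots,T\nu_N$. A period cell is the prism $\Pi_T=\R\nu+\{\sum s_i\nu_i:|s_i|<T/2\}$, and $|\Pi_T|$ denotes the $\HH$ measure of its cross-section.

A \emph{profile} is a map $\zeta\in C^n(\R^N,V)$ that is $T$-periodic for some $T>0$ and equals $v_x$ outside some slab $\{|y\cdot\nu|<b\}$. Its energy per unit area is
\[
\E_x(\zeta)=\frac1{|\Pi_T|}\int_{\Pi_T}F(\J\zeta,f_x)\,dy .
\]
Let $\mathcal P_x$ be the set of $\sigma\in C^\infty(\R^N,U)$ that are $T$-periodic for some $T$, have $\sigma,\nabla\sigma,\dots,\nabla^n\sigma$ bounded, and satisfy $\A\sigma=0$ outside some slab. Set
\[
E_0(x)=\E_x(\theta_x),\qquad E(x)=\inf_{\sigma\in\mathcal P_x}\E_x(\theta_x+\A\sigma).
\]
\end{definition}

We shall compute $E$ on cubes parallel to the coordinate axes. For an integer $R\ge2$ let $Q=Q_R=(-R/2,R/2)^N$ and $\rho=NR$, so that $\overline Q+\overline B_{1/2}\subset B_\rho$. For $\sigma\in C_c^\infty(Q,U)$, the energy in a cube centred at height $t$ above the interface is
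\[
c_x(t,\sigma)=\int_QF\big(\J\theta_x(y+t\nu)+\J\A\sigma(y),\,f_x(y+t\nu)\big)\,dy .
\]
By the properties of $\theta_x$ and Fubini's theorem,
\begin{equation}\label{c0}
c_x(t,0)=0\ \text{ for }|t|\ge\rho,\qquad R^{-N}\int_\R c_x(t,0)\,dt=E_0(x).
\end{equation}
For each $R$ fix a sequence $\sigma_1,\sigma_2,\dots$ that is dense in $C_c^\infty(Q,U)$ for the $C^{n+1}$ norm. For a function $c\ge0$ on this space, define
\[
\gain_jc=\max_{1\le i\le j}\big(c(0)-c(\sigma_i)-1/j\big)_+\ \in[0,c(0)].
\]
This is the largest saving offered by the first $j$ correctors, less a fee $1/j$. The fee will limit the number of cubes that we modify. Finally put
\[
G_{R,j}(x)=R^{-N}\int_\R\gain_jc_x(t,\cdot)\,dt .
\]

We use the following fact twice. If $g\ge0$ is an integrable Borel function and $\ell>0$, then some grid $Z=a+\ell\mathbb Z^N$ satisfies
\begin{equation}\label{grid}
\sum_{z\in Z}g(z)\ge\ell^{-N}\int_{\R^N}g .
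\end{equation}
Indeed, the right side is the mean of the left side over $a\in(0,\ell)^N$.

\begin{proposition}\label{cell}
On $\Sigma$ we have $0\le G_{R,j}\le E_0-E$ and
\[
\lim_{R\to\infty}\lim_{j\to\infty}G_{R,j}=E_0-E .
\]
In particular, $E$ is measurable and does not depend on the choice of $\nu_2,\dots,\nu_N$.
\end{proposition}

\begin{proof}
Fix $x\in\Sigma$. For large $T$ consider the prism $\Pi'=\{z:z+\overline Q\subset\Pi_T\}$. Apply \eqref{grid} with $\ell=R$ to $g(z)=1_{\Pi'}(z)\gain_jc_x(z\cdot\nu,\cdot)$. For each of the finitely many $z\in Z$ with $g(z)>0$, take $\sigma_i(\cdot-z)$ with $i$ a maximizing index. These maps are supported in disjoint cubes inside $\Pi_T$. Their sum, extended $T$-periodically, lies in $\mathcal P_x$. Therefore
\[
|\Pi_T|\,E\le|\Pi_T|\,E_0-\sum_{z\in Z}g(z)\le|\Pi_T|\,E_0-|\Pi'|\,G_{R,j}.
\]
Letting $T\to\infty$ gives $G_{R,j}\le E_0-E$.

By density, monotone convergence and \eqref{c0},
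\[
E_0-\lim_{j\to\infty}G_{R,j}=M_R:=R^{-N}\int_{-\rho}^{\rho}\inf c_x(t,\cdot)\,dt .
\]
It remains to show that $\limsup_RM_R\le\E_x(\zeta)$ whenever $\zeta=\theta_x+\A\sigma$ with $\sigma\in\mathcal P_x$. Let $\sigma$ be $T$-periodic, with $\A\sigma=0$ for $|y\cdot\nu|\ge b$, where $b\ge1/2$. Fix $\chi\in C_c^\infty(Q_1,[0,1])$. For $z\in\R^N$ we test $c_x(z\cdot\nu,\cdot)$ with $\sigma^z(y)=\chi(y/R)\sigma(y+z)$. By Leibniz' rule,
\[
\J\A\sigma^z(y)=\chi(y/R)\,\J\A\sigma(y+z)+O(1/R)
\]
uniformly in $y$ and $z$. Hence the integrand of $c_x(z\cdot\nu,\sigma^z)$ is at most
\[
F(\J\zeta,f_x)(y+z)+C\big(1-\chi(y/R)+1/R\big)1_{\{|(y+z)\cdot\nu|<b\}}+o(1/R),
\]
again uniformly, with $C$ independent of $R$ and $\chi$ once $R$ is large. Inside the slab this holds because $F$ is locally Lipschitz. Outside the slab it holds because the argument of $F$ is within $O(1/R)$ of one of the two points $(\hat v^\pm(x),f^\pm(x))$, where $F$ and $DF$ vanish.

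Integrate first over $z\in\Pi_T\cap\{|z\cdot\nu|<\rho\}$, then over $y\in Q$, and divide by $R^N|\Pi_T|$. By periodicity we obtain
\[
M_R\le\E_x(\zeta)+2bC\Big(\int_{Q_1}(1-\chi)+\frac1R\Big)+2NR\cdot o(1/R).
\]
Let $R\to\infty$, and then let $\chi$ increase to $1$.
\end{proof}

\section{Upper bound construction}

\subsection{The primary approximating sequence}

Let $\eta_\e=\e^{-N}\eta(\cdot/\e)$ and $\bar v_\e=\eta_\e*v$, and fix $R$. For $x\in\R^N$ and $\sigma\in C_c^\infty(Q,U)$ set
\[
e_\e(x,\sigma)=\int_Q1_\Omega(x+\e y)\,F\big(\J_\e\bar v_\e(x+\e y)+\J\A\sigma(y),\,f(x+\e y)\big)\,dy .
\]
Thus $\e^{N-1}e_\e(x,\sigma)$ is the contribution of the cube $x+\e Q$ to the energy of $\bar v_\e+\A[\e\sigma((\cdot-x)/\e)]$. Note that $\J_\e\bar v_\e(x+\e\,\cdot)=\J(\eta*v(x+\e\,\cdot))$. So \eqref{A1} and bounded convergence give
\begin{equation}\label{limit}
e_\e(x+\e z,\sigma)\to c_x(z\cdot\nu,\sigma)\qquad\text{for all }x\in\Sigma,\ z\in\R^N .
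\end{equation}

\begin{lemma}\label{blowup}
Let $\Phi_\e$ be Borel functions with $0\le\Phi_\e\le e_\e(\cdot,0)$. Suppose that $\Phi_\e(x+\e z)\to\varphi_x(z\cdot\nu(x))$ for all $x\in\Sigma$ and $z\in\R^N$. Then
\[
\lim_{\e\to0}\frac1\e\int_{\R^N}\Phi_\e\,dx=\int_\Sigma\int_\R\varphi_x(t)\,dt\,d\HH(x)<\infty .
\]
\end{lemma}

\begin{proof}
Put $\mu_\e(x)=\e^{1-N}|Dv|(B_{\rho\e}(x))$. Given $x$ and $\e$, let $w=v(x+\e\,\cdot)$ and $r=\J(\eta*w)-\hat w$. Subtracting a constant from $w$ does not change $r$. Hence the Sobolev--Poincar\'e inequality \eqref{A0} gives
\[
\|r\|_{L^{N/(N-1)}(Q)}\le C|Dw|(B_\rho)=C\mu_\e(x).
\]
Since $F(\hat v,f)=0$ a.e.\ in $\Omega$, the mean value theorem and H\"older's inequality yield
\begin{equation}\label{holder}
\Phi_\e(x)\le e_\e(x,0)\le\int_Q\omega|r|\,dy\le C\|\omega\|_{L^N(Q)}\,\mu_\e(x),
\end{equation}
where
\[
\omega(y)=1_\Omega(x+\e y)\max_{0\le s\le1}\big|D_\xi F\big(\hat w(y)+sr(y),f(x+\e y)\big)\big| .
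\]
As $|r|\le C\|v\|_\infty$, \eqref{H} bounds $\omega$ independently of $x$ and $\e$. So the ratios $\Psi_\e=\Phi_\e/\mu_\e$, with $0/0=0$, are uniformly bounded. By Fubini's theorem,
\begin{equation}\label{fubini}
\frac1\e\int_{\R^N}\Phi_\e\,dx=\frac1\e\int_{\R^N}\Psi_\e\mu_\e\,dx=\int_{\R^N}\int_{B_\rho}\Psi_\e(x+\e z)\,dz\,d|Dv|(x).
\end{equation}
We pass to the limit by dominated convergence. Fix $z\in B_\rho$. Since $|Dv|(\partial\Omega)=0$, one of the following three cases occurs for $|Dv|$-a.e.\ $x$.

\emph{(a) $x\notin\overline\Omega$.} Then $\Psi_\e(x+\e z)=0$ for small $\e$.

\emph{(b) $x\in\Omega$ is a point of approximate continuity of $v$.} Use \eqref{holder} at the point $x+\e z$. Now $w$ tends to a constant in $L^1(B_\rho)$, so $r\to0$ in $L^1(Q)$. We have $DF(\hat v,f)=0$ a.e.\ in $\Omega$, the map $f$ is bounded near $x$, and $DF$ is uniformly continuous on bounded sets. Hence $\omega\to0$ in measure, and so in $L^N(Q)$. Thus $\Psi_\e(x+\e z)\to0$.

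\emph{(c) $x\in\Sigma$.} Let $H(t)=\HH(B_\rho\cap\{y\cdot\nu=t\})$, which is positive for $|t|<\rho$. By \eqref{A2}, applied to the ball $B_\rho(z)$, we have $\mu_\e(x+\e z)\to|v^+-v^-|(x)\,H(z\cdot\nu)$. So the inner integral in \eqref{fubini} tends to
\[
\frac1{|v^+-v^-|(x)}\int_{B_\rho}\frac{\varphi_x(z\cdot\nu)}{H(z\cdot\nu)}\,dz=\frac1{|v^+-v^-|(x)}\int_{-\rho}^\rho\varphi_x(t)\,dt .
\]
By \eqref{limit} and \eqref{c0}, $\varphi_x(t)=0$ for $|t|\ge\rho$. Since $|Dv|=|v^+-v^-|\,\HH$ on $\Sigma$, the lemma follows.
\end{proof}

Take $\Phi_\e=e_\e(\cdot,0)$, whose integral is $\e R^NI_\e(\bar v_\e)$. With \eqref{limit} and \eqref{c0}, the lemma gives
\begin{equation}\label{K0}
\lim_{\e\to0}I_\e(\bar v_\e)=K_0:=\int_\Sigma E_0\,d\HH<\infty .
\end{equation}

\subsection{Modification of the primary sequence on a grid}

\begin{theorem}\label{core}
Assume \eqref{H}, and let $K=\int_\Sigma E\,d\HH$ and $\delta>0$. There are $\tau_\e\in C_c^\infty(\R^N,U)$, supported in one compact subset of $\Omega$, with
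\begin{equation}\label{bounds}
\mathcal L^N(\supp\tau_\e)\le C\e,\qquad|\nabla^l\tau_\e|\le C_l\,\e^{1-l}\quad(l\ge0),
\end{equation}
such that $v_\e=\bar v_\e+\A\tau_\e$ satisfies
\[
K\le\lim_{\e\to0}I_\e(v_\e)<K+\delta .
\]
Moreover, $\J_\e v_\e$ is bounded in $L^\infty$ and tends to $\hat v$ in $L^p(\R^N)$ for $1\le p<\infty$.
\end{theorem}

\begin{proof}
The last assertion follows from \eqref{bounds}, because $v\in L^1\cap L^\infty$ and $\int\nabla^l\eta=0$ for $l\ge1$. It is enough to define $\tau_\e$ for small $\e$.

If $K=K_0$, take $\tau_\e=0$. Otherwise fix $\kappa$ with $K<\kappa<\min(K_0,K+\delta)$. By Proposition \ref{cell} and dominated convergence, with majorant $E_0$, we can choose $R$, then $j$, then $\chi\in C_c(\Omega,[0,1])$ so that
\[
K_0-\int_\Sigma\chi\,G_{R,j}\,d\HH<\kappa .
\]
Put $\Phi_\e(x)=\chi(x)\gain_je_\e(x,\cdot)$. The gain is a maximum of finitely many terms, so \eqref{limit} shows that Lemma \ref{blowup} applies with $\varphi_x(t)=\chi(x)\gain_jc_x(t,\cdot)$. It gives
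\begin{equation}\label{saving}
\frac1{\e R^N}\int_{\R^N}\Phi_\e\,dx\to\int_\Sigma\chi\,G_{R,j}\,d\HH .
\end{equation}

Choose a grid as in \eqref{grid}, for $g=\Phi_\e$ and $\ell=\e R$. Let $Z_\e$ be the finite set of its points where $\Phi_\e>0$. For $x\in Z_\e$ let $i(x)\le j$ be a maximizing index, so that $e_\e(x,0)-e_\e(x,\sigma_{i(x)})\ge\Phi_\e(x)+1/j$. Define
\[
\tilde\tau_\e=\sum_{x\in Z_\e}\e\,\sigma_{i(x)}\Big(\frac{\cdot-x}\e\Big).
\]
The cubes $x+\e Q$ are disjoint, so their savings add up:
\begin{equation}\label{total}
0\le I_\e(\bar v_\e+\A\tilde\tau_\e)\le I_\e(\bar v_\e)-\frac1{\e R^N}\int_{\R^N}\Phi_\e\,dx-\frac{\e^{N-1}}j\,\#Z_\e .
\end{equation}
By \eqref{K0} this forces $\#Z_\e\le C\e^{1-N}$. As only $\sigma_1,\dots,\sigma_j$ are used, $\tilde\tau_\e$ satisfies \eqref{bounds}. Its support lies within distance $\rho\e$ of $\supp\chi$.

By \eqref{K0}, \eqref{saving} and \eqref{total}, for small $\e$ we have
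\[
I_\e(\bar v_\e+\A\tilde\tau_\e)<\kappa<I_\e(\bar v_\e).
\]
The continuous function $s\mapsto I_\e(\bar v_\e+s\A\tilde\tau_\e)$ therefore equals $\kappa$ at some $s_\e\in(0,1)$. Take $\tau_\e=s_\e\tilde\tau_\e$.
\end{proof}

\section{The applications}

We return to $V=\R^{k\times N}\times\R^{d\times N}\times\R^m$. Let $U$ be the space of triples $(a,M,P)\in\R^k\times\R^{d\times N\times N}\times\R^{m\times N}$ with $M_{lij}=-M_{lji}$. Put
\begin{equation}\label{operator}
\A(a,M,P)=(\nabla a,\Div M,\Div P),
\end{equation}
with divergences taken in the last index. Since $\Div\Div M=0$, we have $\A\sigma\in\B$ for every smooth $\sigma$.

\begin{lemma}\label{potential}
Assume \eqref{H} with $v\in\B$, and let $\A$ be given by \eqref{operator}. Then for $x\in\Sigma$,
\[
E(x)=\inf\Big\{\frac1L\int_{Q(\nu)}F(\J_L\zeta,f_x)\,dy:\ L>0,\ \zeta\in\mathcal D_{per}(v^+(x),v^-(x),\nu)\Big\}.
\]
\end{lemma}

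\begin{proof}
Use the basis of Definition \ref{defper} in Definition \ref{defcell}. The quantity minimized above is $\E_x(\zeta(L\,\cdot))$. Every profile in $\B$ has the form $\zeta(L\,\cdot)$ with $\zeta\in\mathcal D_{per}$: replace its period $T$ by a multiple larger than $2b$, and take $L=1/T$. So the right side is the infimum of $\E_x$ over the profiles in $\B$. Smooth profiles suffice, since $\J(\eta_s*\zeta)\to\J\zeta$ uniformly as $s\to0$.

The space $\B$ is defined by the vanishing of a curl and a divergence. It therefore contains $v_x$, by \eqref{A1}, and also $\theta_x$. So $\theta_x+\A\sigma$ is a profile in $\B$ for every $\sigma\in\mathcal P_x$.

Conversely, let $\zeta\in\B$ be a smooth profile. The difference $w=\zeta-\theta_x\in\B$ is periodic and vanishes outside a slab. Hence
\[
W(y)=(W^1,W^2,W^3)(y)=\int_0^\infty w(y-s\nu)\,ds
\]
is smooth, periodic, and bounded together with each of its derivatives. It satisfies $\partial_\nu W=w$, $\partial_jW^1_{li}=\partial_iW^1_{lj}$ and $\Div W^2=0$. Writing $\nu^i$ for the components of $\nu$, put
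\[
a=W^1\nu,\qquad M_{lij}=W^2_{li}\nu^j-W^2_{lj}\nu^i,\qquad P=W^3\otimes\nu .
\]
Then $\A(a,M,P)=\partial_\nu W=w$. Thus $\zeta=\theta_x+\A\sigma$ with $\sigma=(a,M,P)\in\mathcal P_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $f(x)=x$. Then \eqref{H} holds, and $K=K_{per}(v)$ by Lemma \ref{potential}. Theorem \ref{core} with $\delta=1/l$ gives smooth fields $v^l_\e\in\B$. Choose $\e_l\downarrow0$ such that, for $\e\le\e_l$,
\[
|I_\e(v_\e^l)-K|<1/l,\qquad\|v_\e^l-v\|_{L^1}+\|v_\e^l-v\|_{L^l}<1/l .
\]
Set $v_\e=v_\e^l$ for $\e_{l+1}<\e\le\e_l$. Then $I_\e(v_\e)\to K$, and $v_\e\to v$ in every $L^p$, $p<\infty$, by interpolation.
\end{proof}

The refinements of Theorem \ref{main} need one more fact about mollification.

\begin{lemma}\label{moment}
If $u$ is Lipschitz and $\nabla u\in L^1(\R^N)$, then $(\eta_\e*u-u)/\e\to0$ in $L^p$ for $1\le p<\infty$. If $v\in BV(\R^N)$ and $|Dv|(\partial\Omega)=0$, then $\int_\Omega(\eta_\e*v-v)\,dx=o(\e)$.
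\end{lemma}

\begin{proof}
The vector field
\[
\beta(y)=-\frac{y}{\HH(\partial B_1)\,|y|^N}\int_{|z|>|y|}\eta(z)\,dz
\]
is integrable, odd and supported in $\overline B_{1/2}$, and $\Div\beta=\eta-\delta_0$. With $\beta_\e=\e^{-N}\beta(\cdot/\e)$ we get $(\eta_\e*w-w)/\e=\sum_i\beta^i_\e*D_iw$ for $w\in BV_{loc}$. The first claim follows because $\int\beta=0$. For the same reason, $\int_\Omega\beta_\e(y-x)\,dy=0$ when $\operatorname{dist}(x,\partial\Omega)>\e$. Therefore
\[
\frac1\e\Big|\int_\Omega(\eta_\e*v-v)\,dx\Big|\le\|\beta\|_{L^1}\,|Dv|\big(\{\operatorname{dist}(\cdot,\partial\Omega)\le\e\}\big)\to0.\qedhere
\]
\end{proof}

In the next two theorems, $F\in C^1(X\times\R^k\times\R^q)$ is nonnegative, $f\in BV_{loc}(\R^N,\R^q)\cap L^\infty$, $v\in BV(\R^N,V)\cap L^\infty$, and $u:\R^N\to\R^k$ is bounded and Lipschitz with $\nabla u\in L^1$. We assume that $|Dv|(\partial\Omega)=0$ and that $F(\hat v,u,f)=0$ a.e.\ in $\Omega$. Then \eqref{H} holds with the pair $(u,f)$ in place of $f$. Accordingly, all cell energies are formed with the integrand $F(\cdot,u(x),f^\pm(x))$ on $\{\pm y\cdot\nu>0\}$.

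\begin{theorem}[{\cite[Theorem 4.2]{PI}}]\label{details}
Let $v=(\nabla u,h,\psi)\in\B$ and $\delta>0$. There are smooth $v_\e=(\nabla u_\e,h_\e,\psi_\e)\in\B$, $0<\e<1$, such that:
\begin{itemize}
\item[(i)] $K_{per}(v)\le\lim_{\e\to0}\e^{-1}\int_\Omega F(\J_\e v_\e,u_\e,f)\,dx<K_{per}(v)+\delta$;
\item[(ii)] $u_\e$, $\nabla u_\e$ and $\J_\e v_\e$ are uniformly bounded, and $(u_\e-u)/\e\to0$, $\nabla u_\e\to\nabla u$, $\J_\e v_\e\to\hat v$ in $L^p(\R^N)$ for $1\le p<\infty$;
\item[(iii)] $\int_\Omega\psi_\e=\int_\Omega\psi$, and $(u_\e,h_\e,\psi_\e)=\eta_\e*(u,h,\psi)$ outside a compact subset of $\Omega$ independent of $\e$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $\tau_\e=(a_\e,M_\e,P_\e)$ and $v_\e$ from Theorem \ref{core}, and put $u_\e=\eta_\e*u+a_\e$. Then (ii) follows from \eqref{bounds} and Lemma \ref{moment}. Since $\int_\Omega\A\tau_\e=0$, that lemma also gives $\alpha_\e:=\int_\Omega(\psi-\psi_\e)=o(\e)$.

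Fix $\lambda\in C_c^\infty(\Omega)$ with $\int\lambda=1$, and add $\lambda\alpha_\e$ to $\psi_\e$. This preserves (ii) and gives (iii). As $F$ is Lipschitz on bounded sets, this addition and the replacement of $u$ by $u_\e$ change the energy by at most $C\e^{-1}(|\alpha_\e|+\|u_\e-u\|_{L^1})$, which tends to $0$. So (i) follows from Theorem \ref{core} and Lemma \ref{potential}.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.3]{PI}}]\label{general}
Let $U$, $V$ and $\A$ be arbitrary, as in Section 2. Let $v=\A w$ and $u=\Lambda w$, where $w$ is a $U$-valued distribution and $\Lambda:U\to\R^k$ is linear. Suppose that for $\HH$-a.e.\ $x\in\Sigma$:
\begin{itemize}
\item[(a)] $v_x=\A\gamma_x$ for some distribution $\gamma_x$;
\item[(b)] if $\gamma$ is smooth, and $\A\gamma$ is $1$-periodic and vanishes for $|y\cdot\nu|\ge1/2$, then $\A\gamma=\A\sigma$ for some $\sigma\in\mathcal P_x$.
\end{itemize}
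Define $K_{per}(v)$ as the integral over $\Sigma$ of the infimum of $\E_x$ among profiles of the form $\A\gamma$, with $\gamma$ a distribution. Then for each $\delta>0$ there are smooth $w_\e$, equal to $\eta_\e*w$ outside a fixed compact subset of $\Omega$, such that $v_\e=\A w_\e$ and $u_\e=\Lambda w_\e$ satisfy (i) and (ii) of Theorem \ref{details}, and $\int_\Omega(v_\e-v)=o(\e)$.
\end{theorem}

\begin{proof}
By (a), $\theta_x=\A(\eta*\gamma_x)$. So every $\theta_x+\A\sigma$ with $\sigma\in\mathcal P_x$ is a profile of the stated form. Conversely, by mollification it suffices to consider profiles $\A\gamma$ with $\gamma$ smooth. After a dilation by a large multiple of the period, (b) applies to $\gamma-\eta*\gamma_x$. It gives $\A\gamma=\theta_x+\A\sigma$ with $\sigma\in\mathcal P_x$. Hence $K_{per}(v)=K$.

Take $w_\e=\eta_\e*w+\tau_\e$ with $\tau_\e$ from Theorem \ref{core}. Then \eqref{bounds} and Lemma \ref{moment} give (ii) and $\int_\Omega(v_\e-v)=o(\e)$. Replacing $u$ by $u_\e$ changes the energy by at most $C\e^{-1}\|u_\e-u\|_{L^1}\to0$, which gives (i).
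\end{proof}

\begin{remark}\label{example}
On an unbounded domain, Theorem \ref{main} fails if the dependence on $x$ is unrestricted. Let $N=n=m=1$ and $\Omega=\R$. Take $\phi\in C_c^\infty(0,1)$ with $\int|\phi'|^2=2$, and put $g(x)=\sum_{l\ge1}2^{-l}\phi(4^l(x-l))$. Then $g$ is smooth, $g\in BV(\R)\cap L^\infty$, and $\int_l^{l+1}|g'|^2=2$ for every $l\ge1$. By lower semicontinuity of the Dirichlet integral, there are $a_l>0$ such that
\[
\int_l^{l+1}\big(|\psi'|^2+a_l|\psi-g|^2\big)\,dx\ge1\qquad\text{for all }\psi\in W^{1,1}(l,l+1).
\]
Choose a smooth $a\ge0$ with $a\ge a_l$ on $[l,l+1]$, and let $F=|\psi'|^2+a(x)|\psi-g(x)|^2$. For $v=(0,0,g)$ all the other hypotheses hold and $K_{per}(v)=0$. Yet $I_\e\equiv+\infty$ for every $\e>0$.
\end{remark}

\appendix
\section{Appendix: Notation and basic facts about $BV$ functions}

We write $B_r(x)$ for open balls, $B_r=B_r(0)$, and $\mathcal L^N$ for Lebesgue measure. The symbols $J_v$, $\nu$ and $v^\pm$ denote the jump set of $v$, a Borel choice of its normal, and the one-sided limits. A point $x$ is a point of approximate continuity if $v(x+\e\,\cdot)$ tends to a constant in $L^1_{loc}$. All the facts below are in \cite{AFP}.

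\begin{theorem}[Sobolev--Poincar\'e inequality; {\cite[Remark 3.50]{AFP}}]
If $w\in BV(B_\rho)$ has mean value $\bar w$, then
\begin{equation}\label{A0}
\|w-\bar w\|_{L^{N/(N-1)}(B_\rho)}\le C|Dw|(B_\rho),
\end{equation}
where $N/(N-1)=\infty$ if $N=1$.
\end{theorem}

\begin{theorem}[{\cite[Lemma 3.76 and Theorems 2.56, 3.77, 3.78]{AFP}}]
Let $v\in BV(\R^N,V)$ and $f\in BV_{loc}(\R^N,\R^q)$.
\begin{itemize}
\item[(i)] The measure $|Dv|$ vanishes on $\HH$-null sets and equals $|v^+-v^-|\,\HH$ on $J_v$. Outside $J_v$, $\HH$-a.e.\ point is a point of approximate continuity of $v$.
\item[(ii)] The set $J_v$ is countably $\HH$-rectifiable, and $f$ has measurable traces $f^\pm$ on it. For $\HH$-a.e.\ $x\in J_v$, as $\e\to0$,
\begin{equation}\label{A1}
v(x+\e\,\cdot)\to v_x,\qquad f(x+\e\,\cdot)\to f_x\qquad\text{in }L^1_{loc}(\R^N),
\end{equation}
where $v_x=v^\pm(x)$ and $f_x=f^\pm(x)$ on $\{\pm y\cdot\nu(x)>0\}$, and
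\begin{equation}\label{A2}
\e^{1-N}|Dv|(x+\e\,\cdot)\overset{*}{\rightharpoonup}|v^+-v^-|(x)\,\HH\llcorner\nu(x)^\perp
\end{equation}
locally in the sense of measures.
\end{itemize}
\end{theorem}

In \eqref{A2}, Theorem 3.78 of \cite{AFP} gives the limit of $|Dv|\llcorner J_v$. By Theorem 2.56 there, the rest of $|Dv|$ has zero $(N-1)$-dimensional density at $\HH$-a.e.\ point of $J_v$.

\end{document}
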